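\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\newtheorem{Prop}{Proposition}

\begin{document}
\title{Stochastic Least Action Characterizes Regularity\\
for the Incompressible Navier-Stokes Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Navier-Stokes solutions are stationary points of a stochastic action introduced by Eyink. We determine when they are also minimizers over short times. For any Leray-Hopf solution in three dimensions, periodic or in the whole space, we prove that the action is minimal on some interval ending at time $T$ if and only if $T$ is a regular time. No smallness or rate of blow-up is assumed, and a smooth body force is allowed. Before any singular time the action can be lowered by smooth, adapted, incompressible variations of arbitrarily small size, energy and duration. The proof converts minimality into a bound for a Hamilton-Jacobi-Bellman equation, and shows that this bound excludes singularities.
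\end{abstract}

\section{Introduction}

A variational principle carries more information than its Euler-Lagrange equation. A light ray, for example, makes the travel time stationary along its whole length, but it is no longer the quickest path once it has crossed a caustic. Loss of minimality thus signals focusing. It is natural to look for a similar signal in a viscous fluid. Building on the stochastic Lagrangian representation of Constantin and Iyer \cite{CI}, Eyink \cite{Eyink} showed by a formal calculation that smooth Navier-Stokes solutions are the stationary points of the mean kinetic energy, among incompressible stochastic flows with given noise and given end maps. He asked under what conditions these stationary points are minima.

Stationarity does not detect singularities. For the related principles of Cipriano and Cruzeiro \cite{CC}, Arnaudon and Cruzeiro \cite{AC}, and Arnaudon, Cruzeiro and Fang \cite{ACF}, it is equivalent to the weak form of the equation. Minimality has been obtained as a consequence of smoothness. Brenier \cite{Brenier} proved it for Euler flows over short times from an upper bound on the pressure Hessian, and it is proved in \cite{ACF} that classical Navier-Stokes solutions on the torus minimize the mean kinetic energy in a suitable class. In the opposite direction, the closest results known to us are those of Preston \cite{Preston} and Preston and Sarria \cite{PS}, who found conjugate points before an Euler singularity under assumptions on its structure.

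In this paper we prove the converse for the three-dimensional Navier-Stokes equation, with no assumption on the singularity: a Leray-Hopf solution that minimizes Eyink's action, even locally, is smooth. The singular times are therefore exactly the times at which the short-time least-action principle fails. In particular, global regularity for the unforced equation is equivalent to the validity of that principle at all times.

The proof rests on a simple mechanical test. We steer a tiny ball of fluid through its surroundings, reacting to the noise as it arrives, and then return every particle to its proper place. If this never lowers the action, then a certain stochastic control problem has bounded value, and we show that such a bound prevents blow-up. For ideal fluids, the passage from minimality of a flow to minimality of individual paths comes from the work of Shnirelman \cite{Shnirelman} and of Ambrosio and Figalli \cite{AF} on generalized flows. Here the test must be non-anticipating, and we carry it out by an explicit construction with diffeomorphisms.

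\section{The Least-Action Principle}

Let $\Lambda$ be $\R^3$ or $\T^3=\R^3/\mathbb{Z}^3$. Periodic fields and paths on the torus are always lifted to $\R^3$. Let $u$ be a Leray-Hopf solution of
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u=-\nabla p+\nu\Delta u+f,\qquad \nabla\cdot u=0,
\end{equation}
with $\nu>0$ and $f\in C^\infty([0,\infty);H^k(\Lambda))$ for all $k$. As usual, the energy inequality is required from time $0$ and from almost every later time. A time $t>0$ is {\it regular} if, near $t$, the velocity is smooth in time with values in every $H^k(\Lambda)$. Otherwise it is {\it singular}. On compact intervals of regular times, $u$ and the normalized pressure are bounded with all derivatives. We use three classical facts \cite{Leray,FGT,RRS}:
\begin{itemize}
\item[(L1)] The regular times form an open dense set.
\item[(L2)] If $[t,T)$ consists of regular times and $u$ is bounded there, then $T$ is regular.
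\item[(L3)] $\int_0^T\|u(t)\|_\infty\,dt<\infty$ for every $T$.
\end{itemize}

As in \cite{Eyink}, particles on an interval $[t_0,t_f]$ are labelled at the final time and followed backward. It is convenient to use the reversed time $s=t_f-t\in[0,\tau]$, where $\tau=t_f-t_0$. A dot denotes $\partial_s$, and a field evaluated along a process at time $s$ is taken at the physical time $t_f-s$. The noise $W_s$ is a standard Brownian motion, and ``adapted'' means progressively measurable for its filtration, that is, backward-adapted in physical time. The stochastic flow of $u$ solves
\begin{equation}\label{flow}
X_s(a)=a-\int_0^su(X_{s'}(a))\,ds'+\sqrt{2\nu}\,W_s .
\end{equation}
Subtracting the noise gives, for each realization, an ordinary differential equation with a divergence-free field in $L^2_tH^1_x\cap L^1_tL^\infty_x$. Thus $X$ is well defined, adapted and volume-preserving \cite{DL}. If $[t_0,t_f]$ consists of regular times, the maps $X_s$ are diffeomorphisms, and all spatial derivatives of $X_s$ and $X_s^{-1}$ have deterministic bounds.

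An {\it admissible flow} is an adapted family of volume-preserving maps
\[
Y_s(a)=a+\int_0^sU_{s'}(a)\,ds'+\sqrt{2\nu}\,W_s
\]
such that $Y_\tau=X_\tau$ almost surely as maps of $\Lambda$, and whose action
\[
S[Y]=\tfrac12\|U\|^2,\qquad \|U\|^2:=\E\int_0^\tau\!\!\int_\Lambda|U_s(a)|^2\,da\,ds,
\]
is finite. Its {\it excess action} is
\begin{equation}\label{excess}
\cE[Y]=S[Y]-S[X]+\E\int_0^\tau\!\!\int_\Lambda f(X)\cdot(Y-X)\,da\,ds .
\end{equation}
The last term is the virtual work of the force. For $f=0$ we are simply comparing values of the action of \cite{Eyink}.

The flow $X$ is stationary whether or not $u$ is smooth. Indeed, let $\varphi$ be a divergence-free test field, and let $\alpha_s$ be adapted, with bounded derivative and $\alpha_0=\alpha_\tau=0$. Displace $X_s$ by the time-$\eps\alpha_s$ flow of $\varphi_s=\varphi(\cdot-\sqrt{2\nu}W_s)$. The derivative of $\cE$ at $\eps=0$ is $\E\int(\dot\alpha\beta+\alpha\beta^*)\,ds$, where $\beta=-\int u\cdot\varphi_s$ and $\beta^*=\int(u\otimes u:\nabla\varphi_s+f\cdot\varphi_s)$. It vanishes, since $d\beta-\beta^*ds$ is a martingale differential by It\^o's formula and the weak form of \eqref{NS}.

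To make our necessary condition strong, we test minimality on a very small class of competitors. A {\it $\delta$-variation} is an admissible flow $Y$ which equals $X$ outside a compact interval of regular times, and which solves \eqref{flow} with a velocity $u+v$ such that:
\begin{itemize}
\item $v$ is adapted, divergence-free, and continuous in time together with all its spatial derivatives;
\item at each time, $v$ is supported in a set of diameter at most $\delta$;
\item $\|v\|\le\delta$, and $|Y-X|\le\delta$ everywhere.
\end{itemize}
Our main result is the following.

\begin{Prop}\label{main}
Let $u$ be a Leray-Hopf solution of \eqref{NS} on $\R^3$ or $\T^3$, and let $t_f=T>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $T$ is a regular time.
\item[(ii)] For all $t_0<T$ close enough to $T$, the flow $X$ is the unique minimizer on $[t_0,T]$, and every admissible flow satisfies $\cE[Y]\ge\frac14\|\partial_s(Y-X)\|^2$.
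\item[(iii)] There are $t_0\in[0,T)$, $\delta>0$ and $\kappa\ge0$ such that every $\delta$-variation on $[t_0,T]$ satisfies $\cE[Y]\ge-\kappa\|Y-X\|^2$.
\end{itemize}
Moreover, (iii) implies that every time in $(t_0,T]$ is regular.
\end{Prop}

Local minimality is the case $\kappa=0$ of (iii). Allowing $\kappa>0$ shows that the criterion is unaffected if the work term in \eqref{excess} is changed by $O(\|Y-X\|^2)$.

\medskip
\noindent{\it Proof that (i) implies (ii):} Suppose that $[t_0,t_f]$ consists of regular times. By It\^o's formula and \eqref{NS}, the process $-u(X_s(a))$ has drift $(f-\nabla p)(X_s(a))$. Hence, for adapted $\xi$ with $\xi_0=0$ and $\E\int|\dot\xi|^2<\infty$,
\begin{equation}\label{parts}
\E\int_0^s\big[-u(X)\cdot\dot\xi+(f-\nabla p)(X)\cdot\xi\big]\,ds'=-\E\,[u(X_s)\cdot\xi_s].
\end{equation}
Put
\[
\Pi(x,\xi)=p(x+\xi)-p(x)-\nabla p(x)\cdot\xi ,
\]
and take $\xi=Y-X$ with $Y$ admissible. Both flows preserve volume, so $\int\nabla p(X)\cdot\xi\,da=-\int\Pi(X,\xi)\,da$. On $\R^3$ one first applies this to compactly supported cutoffs of $p$, whose gradients converge in $L^2$ and whose Hessians converge uniformly. We obtain
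\begin{equation}\label{identity}
\cE[Y]=\E\int_0^\tau\!\!\int_\Lambda\big[\tfrac12|\dot\xi|^2-\Pi(X,\xi)\big]\,da\,ds-\E\int_\Lambda u(X_\tau)\cdot\xi_\tau\,da .
\end{equation}
Here $\xi_\tau=0$ on $\R^3$ and $\xi_\tau\in\mathbb{Z}^3$ on the torus, so $|\xi_\tau|\le|\xi_\tau|^2$. Since $|\xi_s|^2\le s\int_0^\tau|\dot\xi|^2$,
\[
\cE[Y]\ge\big(\tfrac12-\tau\|u\|_\infty-\tfrac14\tau^2\|\nabla^2p\|_\infty\big)\|\dot\xi\|^2 .
\]
This gives (ii) for small $\tau$. $\Box$

\medskip
That argument is Brenier's \cite{Brenier}, transposed to the stochastic setting (compare \cite{ACF}). Clearly (ii) implies (iii). The new assertion is that (iii) implies regularity, and its proof occupies the next three sections.

\section{Steering a Ball Through the Fluid}

In this section $[t_0,t_f]$ consists of regular times. Fix a label $a_0$. Let $\xi_s$ be an adapted process with bounded derivative, such that $\xi_0=0$ and $\xi$ vanishes on a deterministic neighborhood of $\tau$. The path $y_s=X_s(a_0)+\xi_s$ satisfies
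\begin{equation}\label{control}
dy=(-u(y)+\eta)\,ds+\sqrt{2\nu}\,dW,\qquad y_0=a_0,
\end{equation}
where $\eta=\dot\xi+u(y)-u(X(a_0))$ is its velocity relative to the fluid. Define
\[
\cJ[\xi]=\E\int_0^\tau\big[\tfrac12|\dot\xi|^2-\Pi(X(a_0),\xi)+\kappa|\xi|^2+2|\eta|^2\big]\,ds .
\]
The last term bounds the ``added mass'' of a ball moving along $y$.

\begin{Prop}\label{ball}
Let $0<r<1/6$. Suppose that $|X_s^{-1}(y_s)-a_0|\le r$ for all $s$ and that $\cJ[\xi]<0$. Then there is an adapted $C^1$ path $\Theta_s$ of smooth volume-preserving diffeomorphisms, equal to the identity outside $B_{3r}(a_0)$ and for $s$ near $0$ and $\tau$, such that $Y_s=X_s\circ\Theta_s$ satisfies
\[
\cE[Y]+\kappa\|Y-X\|^2<0 .
\]
The flow $Y$ has velocity $u+v$, where $v=-(\nabla X(\Theta)\dot\Theta)\circ Y^{-1}$, and $\|v\|$ can be made arbitrarily small.
\end{Prop}

\noindent{\it Proof:} Take $a_0=0$ and put $\gamma_s=X_s^{-1}(y_s)$, so that $\eta=\nabla X(\gamma)\dot\gamma$. We first drag a single point along $\gamma$ at negligible cost, and then inflate this point to a ball.

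\smallskip
{\it Step 1: Reduction to a polygon.} Let $s_j=j\tau/n$, $z_0=0$ and $z_{j+1}=\gamma_{s_j}$. On $[s_j,s_{j+1}]$ set
\[
\gamma^n_s=z_j+\sigma_n\big(n(s-s_j)/\tau\big)(z_{j+1}-z_j).
\]
Here $\sigma_n:[0,1]\to[0,1]$ is smooth, equals $0$ near $0$ and $1$ near $1$, and satisfies $0\le\sigma_n'\le2$ and $\sigma_n'\to1$ in $L^2$. Both ends of the $j$th segment are known at time $s_j$. The derivatives $\dot\gamma^n$ are uniformly bounded and converge to $\dot\gamma$ in $L^2(0,\tau)$ for each realization. The corresponding values of $\cJ$ therefore converge. We fix a large $n$ and replace $\gamma$ by $\gamma^n$, redefining $y,\xi,\eta$ accordingly. Now $\gamma$ is smooth, rests for a while at each vertex, and vanishes outside a deterministic compact interval $J\subset(0,\tau)$. Still $|\gamma|\le r$ and $\cJ<0$.

All constants below are deterministic and independent of the small parameters $\lambda$ and $\eps$.

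\smallskip
{\it Step 2: Dragging a point.} Let $\phi\ge0$ be smooth, radial, compactly supported in $B_{3r}$ and equal to $1$ on $B_{2r}$. For $z\in\R^3$ let $\Phi_z$ be the time-one map of the divergence-free field
\[
V_z(x)=\curl\big(\tfrac12\phi^2\,z\times x\big)=\phi^2z+\phi\,[(x\cdot\nabla\phi)z-(z\cdot\nabla\phi)x].
\]
Then $\Phi_z(x)=x+z$ for $|x|,|z|\le r$. Direct calculation gives
\begin{equation}\label{integral}
V_z\cdot\nabla\big(\phi(x)\,e\cdot x\big)=0\qquad\text{whenever }e\perp z .
\end{equation}
Choose a unit vector $e_j$ orthogonal to both $z_j$ and $z_{j+1}$, as a Borel function of this pair. This is where the third dimension is needed. Let $\chi$ be a smooth cutoff supported in $[-1,1]$ and equal to $1$ near $0$, and put $c^j(x)=\chi(\phi(x)\,e_j\cdot x/\lambda)$. For $s\in[s_j,s_{j+1}]$ let $c_s=c^j$, except during the initial rest at $z_j$ (for $j\ge1$), when $c_s$ passes smoothly from $c^{j-1}$ to $c^j$ through convex combinations.

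Since $z_j$ is orthogonal to both $e_{j-1}$ and $e_j$, \eqref{integral} shows that $c_s$ is a first integral of $V_{\gamma_s}$ for every $s$. Thus $c_sV_{\gamma_s}$ is divergence-free, and its time-one map is
\[
g_s(x)=\Phi_{c_s(x)\gamma_s}(x).
\]
This volume-preserving diffeomorphism equals $x+\gamma_s$ near $0$ and is the identity whenever $\gamma_s=0$. The formula shows that $|\dot g_s|\le C$. Finally, $g_s(x)=x$ for all $s$ unless $x$ lies in
\[
\Sigma=\bigcup_j\{x:\ \phi(x)>0,\ |\phi(x)\,e_j\cdot x|\le\lambda\}.
\]
As $\lambda\to0$, the volume of $\Sigma$ tends to zero uniformly in the realization.

\smallskip
{\it Step 3: Compensating the strain.} The matrix $L_s=[\nabla X_s(\gamma_s)]^{-1}$ is $C^1$ in $s$, with $\det L_s=1$ and $L_0=\Id$. The flow $\widetilde G_s$ of the field
\[
\curl\big(\tfrac13\phi(3x)\,(\dot L_sL_s^{-1}x)\times x\big)
\]
preserves volume, is supported in $B_r$, and equals $L_sx$ near $0$. Choose a smooth deterministic function $\theta$ with $0\le\theta(s)\le s$, such that $\theta(s)=s$ on $J$ and $\theta=0$ near $0$ and $\tau$. Put $G_s=\widetilde G_{\theta(s)}$ and
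\[
P_s=\Phi_{\gamma_s}\circ G_s,\qquad
Q_s(x)=\gamma_s+\lambda\,G_s\Big(\frac{g_s(x)-\gamma_s}{\lambda}\Big),\qquad
k_s=P_s^{-1}\circ Q_s .
\]
These maps are adapted, volume-preserving, compactly supported in $B_{3r}$, and equal to the identity for $s$ near $0$ and $\tau$. Near $x=0$ both $P_s$ and $Q_s$ equal $\gamma_s+L_{\theta(s)}x$, so $k_s$ is the identity there. The map $P_s$ does not depend on $\lambda$, and $|\dot k_s|\le C$. Moreover,
\begin{equation}\label{good}
Q_s(x)=x,\quad \dot Q_s(x)=0\qquad\text{for }x\notin\Sigma_s:=\Sigma\cup\overline B_{\lambda r}(\gamma_s).
\end{equation}

\smallskip
{\it Step 4: Inflating the point.} We use the radial cavitation map of nonlinear elasticity \cite{Ball}. For $0<\eps<r$ let
\[
F(x)=\Big[\eps^3+\Big(1-\frac{\eps^3}{27r^3}\Big)|x|^3\Big]^{1/3}\frac{x}{|x|}.
\]
It maps $B_{3r}\setminus\{0\}$ diffeomorphically onto $B_{3r}\setminus\overline B_\eps$, with constant Jacobian less than $1$. Define
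\[
\Theta_s=P_s\circ F\circ k_s\circ F^{-1}\quad\text{on }B_{3r}\setminus\overline B_\eps,\qquad \Theta_s=P_s\quad\text{elsewhere}.
\]
Because $k_s$ is the identity near $0$ and near $\partial B_{3r}$, this is a smooth volume-preserving diffeomorphism. It is exactly the identity for $s$ near $0$ and $\tau$. On the torus we extend it periodically.

Write $\rho(x)=\max(\eps,|x|)$, so that $\rho\le|F|\le2\rho$. We have $0\le|F|^3-|x|^3\le\eps^3$. The tangential eigenvalue of $\nabla F$ is $|F|/|x|$, and the radial one is $|F|/|x|-\eps^3/(|x||F|^2)$. Therefore, in operator norm,
\begin{equation}\label{F}
|F(x)-x|\le\frac{\eps^3}{\rho^2},\qquad
|\nabla F-\Id|\le\frac{\eps^3}{|x|\rho^2},\qquad
\int|\nabla F-\Id|^2dx\le4|B_\eps| .
\end{equation}

\smallskip
{\it Step 5: The cost.} Let $\Xi=Y-X$, so that
\[
\dot\Xi=u(X)-u(Y)+\nabla X(\Theta)\dot\Theta .
\]
For $a\in B_\eps$ we have $\Theta=\gamma+O(\eps)$ and $\dot\Theta=\dot\gamma+O(\eps)$. Hence $\Xi=\xi+O(\eps)$ and $\dot\Xi=\dot\xi+O(\eps)$ there.

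For $a\in B_{3r}\setminus\overline B_\eps$ write $a=F(x)$ and $z=k_s(x)$. Then $\Theta_s(a)=P_s(F(z))$ and $da\le dx=dz$. In all cases $|\Theta-a|\le C$ and $|\dot\Theta|\le C/|z|$. Since $|z|^{-2}$ is locally integrable, we can choose $\lambda=\lambda(\eps)$ so small that the labels with $x\in\Sigma_s$ contribute at most $\eps^5$ to $\int(|\Theta-a|^2+|\dot\Theta|^2)\,da$.

For the other labels, \eqref{good} gives $P(z)=x$ and $\dot P(z)+\nabla P(z)\dot z=0$. It follows that
\begin{gather*}
|\Theta-a|\le C|F(z)-z|+|F(x)-x|,\qquad \dot z=-\eta+O(|z|),\\
\dot\Theta=\nabla P(F(z))\,(\nabla F(z)-\Id)\,\dot z+O(|F(z)-z|).
\end{gather*}
For $s\in J$, Step 3 gives $\nabla X(\Theta)\nabla P(F(z))=\Id+O(\rho(z))$. For $s\notin J$ we have $\eta=0$. In both cases, by \eqref{F},
\[
\nabla X(\Theta)\dot\Theta=-(\nabla F(z)-\Id)\,\eta+O\Big(\frac{\eps^3}{|z|\rho(z)}\Big).
\]
The squared $L^2$ norms of this error and of $F(x)-x$ are $O(\eps^5)$. Altogether,
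\[
\int_{\Lambda\setminus B_\eps}|\Xi|^2da=O(\eps^5),\qquad
\int_{\Lambda\setminus B_\eps}|\dot\Xi|^2da\le4|B_\eps||\eta|^2+O(\eps^4).
\]
Since $\Xi_\tau=0$ and $|\Pi(X,\Xi)|\le C|\Xi|^2$, identity \eqref{identity} yields
\[
\cE[Y]+\kappa\|Y-X\|^2\le|B_\eps|\,\cJ[\xi]+O(\eps^4).
\]
This is negative for small $\eps$. The same estimates give $\|v\|^2=O(\eps^3)$. $\Box$

\section{The Hamilton-Jacobi-Bellman Equation}

We now choose the steering optimally. Write
\[
\cL=\partial_t+u\cdot\nabla-\nu\Delta .
\]
A function on $\Lambda\times[t,T')$ will be called {\it classical} if it is smooth and, on each compact time interval, bounded with all its derivatives.

\begin{Prop}\label{HJB}
Assume (iii) of Proposition \ref{main}. Let $T'\in(t_0,T]$ be the right endpoint of an interval of regular times. Then there are $t_3<T'$ and classical functions $\psi,h$ on $\Lambda\times[t_3,T')$ such that
\[
\cL h=\tfrac1{16}|u-\nabla\psi|^2,\qquad h\ge0,\qquad \sup_{\Lambda\times[t_3,T')}h<\infty .
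\]
\end{Prop}

\noindent{\it Proof:} We may assume $\delta<1$. Put $r=\delta/7$. By (L3), choose $t_1\in(t_0,T')$ such that $[t_1,T')$ is regular and
\[
D:=\int_{t_1}^{T'}\|u\|_\infty\,dt\le r/8 .
\]
Let $t_2=(t_1+T')/2$. For any $t_*\in(t_2,T')$, consider the flow $X$ on $[t_1,t_*]$, with labels at $t_*$ and $s=t_*-t$. By \eqref{flow},
\[
|X_s(a)-X_s(a')-(a-a')|\le2D .
\]
Thus $X_s(B_{3r}(a_0))$ has diameter at most $\delta$, and $|X_s^{-1}(y_s)-a_0|\le|\xi_s|+2D$. A flow supplied by Proposition \ref{ball} can be inserted into the original flow on $[t_0,T]$, by composing it with the volume-preserving map from time $T$ to time $t_*$. The result is a $\delta$-variation with the same values of $\cE$ and $\|Y-X\|$. So (iii) implies
\begin{equation}\label{Jpos}
\cJ[\xi]\ge0\qquad\text{whenever }|\xi|\le3r/4 .
\end{equation}

Put $s_2=t_*-t_2$. Let $\eta$ be any bounded adapted control on $[0,s_2]$ with $\int_0^{s_2}|\eta|\,ds\le r/2$, and let $y$ solve \eqref{control}. Then $\xi=y-X(a_0)$ obeys $|\xi|\le2D+r/2\le3r/4$. After $s_2$, let $\xi$ decrease linearly to zero in time $(t_2-t_1)/2$ and then stay there. This return takes place within the fixed regular interval $[t_1,t_2]$. Its contribution to $\cJ$ is therefore bounded independently of $t_*$, $a_0$ and $\eta$. The same is true of the term $\kappa|\xi|^2$, and of the force term and the boundary term in \eqref{parts} at $s=s_2$. Eliminating $\nabla p(X)\cdot\xi$ by \eqref{parts}, we deduce from \eqref{Jpos} that
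\begin{equation}\label{compare}
\E\int_0^{s_2}\Big[\tfrac12|\eta-u(y)|^2-p(y)+2|\eta|^2-\big(\tfrac12|u|^2-p\big)(X(a_0))\Big]ds\ge-C_0 ,
\end{equation}
with $C_0>0$ independent of $t_*$, $a_0$ and $\eta$.

For any classical function $q$ and any stopping time $\vartheta\le s_2$, It\^o's formula reads
\begin{equation}\label{dynkin}
q(a_0,t_*)-\E\,q(y_\vartheta,t_*-\vartheta)=\E\int_0^\vartheta(\cL q-\eta\cdot\nabla q)(y)\,ds .
\end{equation}
Let $\Psi$ solve $\cL\Psi=\frac12|u|^2-p$ with $\Psi(\cdot,t_2)=0$, and put $m=u-\nabla\Psi$. This is the impulse, or magnetization variable (see, e.g., \cite{MS}). Apply \eqref{dynkin} to $\Psi$ with $\vartheta=s_2$, once with the control $\eta$ and once with zero control. Then \eqref{compare} becomes
\begin{equation}\label{gain}
\E\int_0^{s_2}\big[m(y)\cdot\eta-\tfrac52|\eta|^2\big]\,ds\le C_0 .
\end{equation}

Choose $t_3\in(t_2,T')$ with $2C_0(T'-t_3)\le r^2/4$. The linear problem
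\[
\cL Z=\tfrac18\,m\cdot\nabla Z+\frac{|m|^2}{256\nu}\,Z,\qquad Z(\cdot,t_3)=1,
\]
has a classical solution $Z\ge1$ on $[t_3,T')$. Its logarithmic transform \cite{FS}, $h=16\nu\log Z\ge0$, satisfies $\cL h=\frac1{16}|m+\nabla h|^2$. This is the required equation, with $\psi=\Psi-h$.

It remains to bound $h$. Fix $t'\in(t_3,T')$, let $H$ be the supremum of $h$ over $\Lambda\times[t_3,t']$, and take $t_*\in(t_3,t']$. Use the feedback control $\eta=\frac18(m+\nabla h)(y)$ up to the first time $\vartheta$ at which either $\int_0^\vartheta|\eta|^2=2C_0$ or $\vartheta=t_*-t_3$. Afterwards take $\eta=0$. The choice of $t_3$ ensures $\int|\eta|\le r/2$. Before $\vartheta$ we have $\cL h-\eta\cdot\nabla h=m\cdot\eta-4|\eta|^2$. Let $\pi$ be the probability that $\vartheta<t_*-t_3$. Since $h(\cdot,t_3)=0$, \eqref{dynkin} and \eqref{gain} give
\[
h(a_0,t_*)\le\pi H+C_0-\E\int_0^\vartheta|\eta|^2ds\le C_0+\pi(H-2C_0).
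\]
If $H>2C_0$, the supremum over $a_0$ and $t_*$ gives $H\le H-C_0$, which is impossible. Hence $H\le2C_0$ for every $t'$. $\Box$

\section{A Regularity Criterion}

The bound of Proposition \ref{HJB} is invariant under the Navier-Stokes scaling, but it need not be small. It is nevertheless enough.

\begin{Prop}\label{reg}
Let $[t_3,T')$ consist of regular times. Suppose that there are classical functions $\psi,h$ on $\Lambda\times[t_3,T')$ and a constant $c>0$ such that $h$ is nonnegative and bounded, and
\[
\cL h\ge c\,|w|^2,\qquad w=u-\nabla\psi .
\]
Then $T'$ is a regular time.
\end{Prop}

We use the following published results, stated for $\nu=1$.
\begin{itemize}
\item[(A)] (Qian and Xi \cite{QX}.) Suppose that $u=\curl d$ on $\R^3$ with $d\in L^\infty_t\mathrm{BMO}_x$. Then the fundamental solution of $\cL$ satisfies
\[
\Gamma(x_0,t';x,t)\ge C^{-1}(t'-t)^{-3/2}e^{-C|x-x_0|^2/(t'-t)},
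\]
where $C$ depends only on the norm of $d$.
\item[(B)] (Gustafson, Kang and Tsai \cite[Theorem 1.1(i)]{GKT}.) Let $u$ be a suitable weak solution with bounded force, and let $(u)_R$ be its spatial mean on $B_R(x_0)$. If
\[
\lim_{R\to0}R^{-2}\int_{T'-R^2}^{T'}\int_{B_R(x_0)}|u-(u)_R|^3\,dx\,dt=0,
\]
then $u$ is bounded on $B_R(x_0)\times(T'-R^2,T')$ for some $R>0$.
\item[(C)] (Caffarelli, Kohn and Nirenberg \cite[Proposition 1]{CKN}.) Let $u$ be a suitable weak solution with divergence-free force on a parabolic cylinder of given radius. If $\iint(|u|^3+|p|^{3/2}+|f|^3)$ is small enough there, then $u$ is bounded on the cylinder of half that radius, by a constant depending only on the radius.
\end{itemize}

\noindent{\it Proof:} After rescaling, shortening and shifting the interval, we may assume $\nu=1$, $t_3=0$ and $T'\le1$. We absorb the gradient part of $f$ into $p$. For concentric balls $B_R\subset\R^3$, write $(q)_R$ for the mean of $q$ over $B_R$, and put $[q]_R=(|q|^2)_R^{1/2}$. If $q$ and $g$ are bounded and $\Delta q=\partial_i\partial_jg_{ij}$, then
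\begin{equation}\label{CZ}
[q-(q)_R]_R\le C[g]_{2R}+C\sum_{k\ge1}2^{-k}(|g|)_{2^kR}.
\end{equation}
Indeed, by Liouville's theorem $q$ is a double Riesz transform of $g$, up to a constant. The part of $g$ in $B_{2R}$ is handled by $L^2$-boundedness, and the rest by the bound $C|x|^{-4}$ on the gradient of the kernel.

Fix $t'<T'$. In Steps 1 and 2, $I$ denotes a subinterval of $[0,t']$ with $|I|\le R^2$. Constants may depend on $c$, $\sup h$, $f$, $\|u(0)\|_\infty$ and the energy bound, but not on $t'$.

\smallskip
{\it Step 1: A scale-invariant $L^2$ bound.} Consider the Carleson quantity of Koch and Tataru \cite{KT},
\[
N(q)=\sup\int_I[q]_R^2\,dt,
\]
where the supremum is over all $R>0$, all centers and all $I$. Put $N=N(u)$, which is finite. Test $\cL h\ge c|w|^2$ against a cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$. Since $\nabla\cdot u=0$ and $h$ is bounded,
\[
\int_I[w]_R^2\,dt\le C+\frac CR\int_I[u]_{2R}\,dt,\qquad\text{so}\qquad N(w)\le C(1+N)^{1/2}.
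\]
Since $\Delta u=\Delta w-\nabla(\nabla\cdot w)$, \eqref{CZ} gives
\begin{equation}\label{osc}
[u-(u)_R]_R\le C\sum_{k\ge1}2^{-k}[w]_{2^kR}.
\end{equation}
The left side therefore has $L^2(I)$ norm at most $C(1+N)^{1/4}$.

The equation controls the local means. Let $u_\ell=\zeta_\ell*u$, where $\zeta_\ell$ is a standard mollifier supported in $B_\ell$. If $\mathbb P$ is the Leray projection, the kernel of $\mathbb P\nabla\zeta_\ell$ is bounded by $C(\ell+|x|)^{-4}$. Thus \eqref{NS} gives, with balls centered at $x$,
\[
|\partial_tu_\ell(x)|\le C\ell^{-2}[u]_\ell+C\ell^{-1}\sum_{k\ge0}2^{-k}[u]_{2^k\ell}^2+C .
\]
For $\ell\le1$, the integral of the right side over $[t-\ell^2,t]\cap[0,t]$ is at most $C(1+N)/\ell$. This interval either contains $0$, or contains a time at which $|u_\ell(x)|\le CN^{1/2}/\ell$. For $\ell\ge1$ the energy bounds $u_\ell$. Hence
\begin{equation}\label{besov}
|u_\ell|\le C(1+N)/\ell+C\qquad\text{on }[0,t'],\text{ for all }\ell>0 .
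\end{equation}

Now compare $u$ on $B_R$ with the value of $u_{2^jR}$ at the center, passing through the means over $B_R,B_{2R},\dots,B_{2^jR}$. Each difference is bounded by \eqref{osc}. As $|I|\le\min(R^2,1)$, we obtain
\[
N^{1/2}\le C(j+1)(1+N)^{1/4}+C2^{-j}(1+N)+C .
\]
Taking $j=\lceil\log_2(1+N)\rceil$ proves that $N\le C$. Consequently $N(w)\le C$ as well.

\smallskip
{\it Step 2: The scaled energies.} We pass from \eqref{besov} to an energy bound by an argument of the kind used by Seregin and Zhou \cite{SZ}. Let
\[
\cA=\sup R^2\Big(\sup_{t\in I}[u]_R^2+\int_I[\nabla u]_R^2\,dt\Big),
\]
with the supremum over $R\le1$, all centers and all $I$. This is finite. By covering, allowing $R\le8$ changes it by at most a constant factor.

Let $R\le4$, and let $M$ be the maximal function of $|\nabla u|1_{B_{2R}}$. On $B_R$ we have $|u-u_\ell|\le C\ell M$ for $\ell\le R$, and so $|u|\le C/\ell+C\ell M$. Following Hedberg \cite{Hedberg}, take $\ell=\min(R,M^{-1/2})$ to get $|u|^2\le C(M+R^{-2})$. The maximal theorem gives
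\begin{equation}\label{L4}
R^2\int_I\big[|u|^2\big]_R^2\,dt\le C(1+\cA).
\end{equation}

For $R\le1$, extend $I$ to the left to an interval $I'$ of length at most $2R^2$, at whose initial time $R^2[u]_{2R}^2\le C$. This is possible by Step 1, or else by starting at $t=0$. The local energy identity, with a spatial cutoff supported in $B_{2R}$, bounds the expression defining $\cA$ by
\[
C+C\int_{I'}[u]_{2R}^2\,dt+CR\int_{I'}[u]_{2R}\Big(\big[|u|^2\big]_{2R}+[p-(p)_{2R}]_{2R}\Big)dt .
\]
Since $\Delta p=-\partial_i\partial_j(u_iu_j)$, by \eqref{CZ} the last term is at most
\[
CR\int_{I'}[u]_{2R}\big[|u|^2\big]_{4R}\,dt
+CR\,\sup_{I'}[u]_{2R}\sum_{k\ge1}2^{-k}\int_{I'}[u]_{2^{k+1}R}^2\,dt .
\]
The first of these is at most $CN^{1/2}(1+\cA)^{1/2}$, by \eqref{L4}. The second is at most $C\cA^{1/2}N$. Thus $\cA\le C(1+\cA)^{1/2}$, and so $\cA\le C$. Letting $t'\uparrow T'$, all these bounds hold on $[0,T')$. In particular,
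\begin{equation}\label{morrey}
[u(t)]_R\le C/\min(R,1)\qquad\text{for }0\le t<T' .
\end{equation}

\smallskip
{\it Step 3: Summability over scales.} Let $\bar u(t)$ be the mean of $u$ on the torus, and zero on $\R^3$. Then $u-\bar u=\curl d$, where $d=\curl(-\Delta)^{-1}(u-\bar u)$. The energy bounds $d$ in $L^6(\Lambda)$ and $\nabla d$ in $L^2(\Lambda)$. By \eqref{CZ} and \eqref{morrey}, $[\nabla d-(\nabla d)_R]_R\le C/R$ for $R\le1$. Summing over dyadic radii up to unit size gives $[\nabla d]_R\le C/R$. Poincar\'e's inequality on small balls and the $L^6$ bound on large ones show that $d$ is bounded in $\mathrm{BMO}$, uniformly in time.

The bounded drift $\bar u(t)$ is removed by a translation, which only changes the constant in (A) for times up to $1$. Duhamel's formula gives
\[
h(x_0,t')\ge c\int_0^{t'}\!\!\int_{\R^3}\Gamma(x_0,t';x,t)\,|w|^2\,dx\,dt .
\]
Using (A) and Fatou's lemma as $t'\uparrow T'$, we find for every $x_0$ that
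\begin{equation}\label{gauss}
\int_0^{T'}\!\!\int_{\R^3}(T'-t)^{-3/2}\,e^{-C|x-x_0|^2/(T'-t)}\,|w|^2\,dx\,dt<\infty .
\end{equation}
Smallness will come from the tail of this convergent integral.

\smallskip
{\it Step 4: Regularity.} Center all balls at $x_0$. Fix $\theta\in(0,1)$ and put $I_R=(T'-R^2,T'-\theta R^2)$. For each fixed $k$, the integral $\int_{I_R}[w]_{2^kR}^2\,dt$ is at most $C_{k,\theta}$ times the part of \eqref{gauss} with $t>T'-R^2$. It therefore tends to zero as $R\to0$. By Step 1 it is also bounded uniformly in $k$ and $R$. Dominated convergence in \eqref{osc} gives $\int_{I_R}[u-(u)_R]_R^2\,dt\to0$. By \eqref{morrey}, the remaining interval $(T'-\theta R^2,T')$ contributes at most $C\theta$. As $\theta$ is arbitrary,
\[
\lim_{R\to0}\int_{T'-R^2}^{T'}[u-(u)_R]_R^2\,dt=0 .
\]
The Cauchy-Schwarz inequality and \eqref{L4} now give the limit required in (B).

The smooth solution on $[0,T')$ has a continuation as a suitable weak solution, by existence \cite{CKN} and weak-strong uniqueness. So (B) applies, and $u$ is bounded in a backward cylinder at every point $(x_0,T')$. On the torus, compactness shows that $u$ is bounded on $[0,T')$. On $\R^3$, the function $|u|^3+|p|^{3/2}+|f|^3$ is integrable over $\R^3\times(0,T')$. Hence (C) bounds $u$ near time $T'$ outside a large ball, and compactness deals with the rest. By (L2), $T'$ is regular. $\Box$

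\medskip
\noindent{\it End of the proof of Proposition \ref{main}:} Assume (iii), and suppose that some $t\in(t_0,T]$ is singular. By (L1) there is a regular time in $(t_0,t)$, and a first singular time $T'\le t$ after it. Propositions \ref{HJB} and \ref{reg} show that $T'$ is regular, a contradiction. $\Box$

\section{Final Remarks}

The singular alternative in Proposition \ref{main} applies to the recently constructed forced solutions. Following the construction announced by OpenAI \cite{OpenAI}, Lei and Ren \cite[Corollary 1.3]{LR} give a smooth, compactly supported force on $\R^3$ whose solution starts from rest, is smooth and compactly supported for $t<1$, and has $\|u(t)\|_\infty\to\infty$ as $t\uparrow1$. By Proposition \ref{main}, the flow of such a solution is stationary on every interval $[t_0,1]$ and is a local minimizer on none. Our proofs do not depend on these preprints.

Positive viscosity is essential in Proposition \ref{reg}, and we do not expect an analogue of Proposition \ref{main} for ideal fluids. The recent constructions of Euler singularities \cite{ABC,Zheng} in fact maintain an upper bound on the pressure Hessian through their iteration, and such a bound is Brenier's sufficient condition for minimality.

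Finally, our variations are small in displacement and in energy, but not in $C^1$. They correspond to the strong variations of Weierstrass rather than to the infinitesimal ones of Jacobi. We do not know whether a Navier-Stokes singularity must also be preceded by negative directions of the second variation.

\begin{thebibliography}{99}

\bibitem{ABC} L. Alp\"oge, T. Buckmaster and M. P. Coiculescu, Finite-time singularity formation for the three-dimensional Euler equations, arXiv:2611.26772.

\bibitem{AF} L. Ambrosio and A. Figalli, Geodesics in the space of measure-preserving maps and plans, Arch. Ration. Mech. Anal. 194 (2009), 421--462.

\bibitem{AC} M. Arnaudon and A. B. Cruzeiro, Lagrangian Navier-Stokes diffusions on manifolds: variational principle and stability, Bull. Sci. Math. 136 (2012), 857--881.

\bibitem{ACF} M. Arnaudon, A. B. Cruzeiro and S. Fang, Generalized stochastic Lagrangian paths for the Navier-Stokes equation, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 18 (2018), 1033--1060.

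\bibitem{Ball} J. M. Ball, Discontinuous equilibrium solutions and cavitation in nonlinear elasticity, Philos. Trans. Roy. Soc. London A 306 (1982), 557--611.

\bibitem{Brenier} Y. Brenier, The least action principle and the related concept of generalized flows for incompressible perfect fluids, J. Amer. Math. Soc. 2 (1989), 225--255.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CC} F. Cipriano and A. B. Cruzeiro, Navier-Stokes equation and diffusions on the group of homeomorphisms of the torus, Comm. Math. Phys. 275 (2007), 255--269.

\bibitem{CI} P. Constantin and G. Iyer, A stochastic Lagrangian representation of the three-dimensional incompressible Navier-Stokes equations, Comm. Pure Appl. Math. 61 (2008), 330--345.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.

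\bibitem{Eyink} G. L. Eyink, Stochastic least-action principle for the incompressible Navier-Stokes equation, Physica D 239 (2010), 1236--1240; arXiv:0810.0817.

\bibitem{FS} W. H. Fleming and H. M. Soner, {\it Controlled Markov Processes and Viscosity Solutions}, 2nd ed., Springer, 2006.

\bibitem{FGT} C. Foias, C. Guillop\'e and R. Temam, New a priori estimates for Navier-Stokes equations in dimension 3, Comm. Partial Differential Equations 6 (1981), 329--359.

\bibitem{GKT} S. Gustafson, K. Kang and T.-P. Tsai, Interior regularity criteria for suitable weak solutions of the Navier-Stokes equations, Comm. Math. Phys. 273 (2007), 161--176.

\bibitem{Hedberg} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier-Stokes equations, Adv. Math. 157 (2001), 22--35.

\bibitem{LR} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.

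\bibitem{Leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. 63 (1934), 193--248.

\bibitem{MS} S. Montgomery-Smith, Conditions implying regularity of the three dimensional Navier-Stokes equation, arXiv:math/0301207.

\bibitem{OpenAI} OpenAI, Finite time blowup for Navier-Stokes, manuscript, September 2026.

\bibitem{Preston} S. C. Preston, A geometric rigidity theorem for hydrodynamical blowup, Comm. Partial Differential Equations 35 (2010), 2007--2020.

\bibitem{PS} S. C. Preston and A. Sarria, Lagrangian aspects of the axisymmetric Euler equation, arXiv:1505.05569.

\bibitem{QX} Z. Qian and G. Xi, Parabolic equations with singular divergence-free drift vector fields, J. London Math. Soc. (2) 100 (2019), 17--40.

\bibitem{RRS} J. C. Robinson, J. L. Rodrigo and W. Sadowski, {\it The Three-Dimensional Navier-Stokes Equations}, Cambridge University Press, 2016.

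\bibitem{SZ} G. Seregin and D. Zhou, Regularity of solutions to the Navier-Stokes equations in $\dot B^{-1}_{\infty,\infty}$, arXiv:1802.03600.

\bibitem{Shnirelman} A. I. Shnirelman, Generalized fluid flows, their approximation and applications, Geom. Funct. Anal. 4 (1994), 586--620.

\bibitem{Zheng} F. Zheng, Finite-time blowup of the Euler equation without forcing (an exposition of a construction of OpenAI), arXiv:2610.02509.

\end{thebibliography}

\end{document}
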